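\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\mD}{m_{\mathrm D}}
\newcommand{\mDi}{m_{\mathrm{D}i}}
\newcommand{\nF}{n_{\mathrm F}}
\newcommand{\nB}{n_{\mathrm B}}
\newcommand{\dd}{\mathrm d}
\newcommand{\rmO}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\qp}{q_\perp}

\title{\bf Thermal gravitino and axino rate\\ at next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cosmological bounds on gravitinos and axinos depend on their thermal production rate, which has been known only to leading order (LO). Bouzoud, Ghiglieri and Jackson recently found that LO-equivalent resummation schemes differ by factors of $1.5$ to $3$, an ambiguity that starts at relative order $g$. We compute the complete correction of that order, in closed form, for the gravitino, its Goldstino component and the axino. It arises when a hard gaugino converts in a soft gauge field, and is fixed by the one-loop soft contribution to transverse momentum broadening, including squark, slepton and Higgs loops. In the MSSM the tuned LO scheme contains less than $40\%$ of this correction. We construct a gauge-independent scheme that is correct at next-to-leading order (NLO) and positive at all momenta. Its integrated rate exceeds the tuned LO one by a factor of $1.3$ to $1.6$ for temperatures from $10^{16}$ down to $10^4$~GeV. Over this range the spread between schemes falls from $1.6$--$2.8$ to $1.10$--$1.24$, although the uncomputed higher orders may be larger than this spread. The same calculation gives the NLO graviton rate in the MSSM and in the Standard Model.
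\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A supersymmetric plasma emits gravitinos through Planck-suppressed interactions, most efficiently when it is hottest. Stable gravitinos contribute to dark matter, and unstable ones can disturb nucleosynthesis. In either case one obtains an upper bound on the reheating temperature~\cite{Weinberg,EKN,MMY}, which is roughly inversely proportional to the coefficient of the thermal production rate. The same applies to the axino, with the axion decay constant in place of the Planck mass.

The rate for hard momenta, $k\gtrsim T$, was computed at leading order (LO) in the gauge couplings $g_i$ in refs.~\cite{BBB,PS}, and for axinos in ref.~\cite{BS}. These works combine $2\leftrightarrow2$ scattering with Hard Thermal Loop (HTL) resummation of soft gauge-boson exchange~\cite{BP,BY}. Their result, the \emph{strict} LO rate, becomes negative when the Debye mass is comparable to $k$. A resummation of the full Feynman-gauge self-energies avoids this~\cite{RS,Strumia,EGS}, but was later shown to contain a gauge-dependent, non-integrable singularity~\cite{BG,BGJ}.

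The present state of the art is the work of Bouzoud, Ghiglieri and Jackson~\cite{BGJ}, based on their code \textsc{AutoTherm}~\cite{AutoTherm}. They compare the strict rate with two other gauge-independent schemes, called \emph{subtracted} and \emph{tuned}, the last of which is positive. The three agree at LO, yet the integrated MSSM rates differ by a factor of $1.5$ near the unification scale and by a factor of $3$ at $T=10$~TeV. The difference begins at relative order $g$, so only a next-to-leading order (NLO) calculation can decide between them.

Here we carry out that calculation. For the helicity-$3/2$ states we find
\begin{equation}
\boxed{\;
\begin{aligned}
\Gamma_\psi(k)&=\Gamma_\psi(k)\Big|_{\text{strict LO}}
+\frac{\kappa^2T^3}{32\pi}\sum_i d_i\,g_i^2\,\Delta_i+\rmO(\kappa^2g^4T^3)\,,\\
\Delta_i&=\frac{3\pi^2+10-4\ln2}{8\pi}\,\frac{N_i\,\mDi}{T}
+\sum_s\frac{T_{s,i}\,m_s}{2\pi T}\bigg(1+\ln\frac{\mDi^2}{4m_s^2}\bigg)\,.
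\end{aligned}\;}
\label{main}
\end{equation}
Here $\kappa^2=32\pi G$, and $d_i$, $N_i$ and $\mDi$ are the dimension, adjoint Casimir and Debye mass of gauge group $i$. The last sum runs over complex scalar multiplets with Dynkin index $T_{s,i}$ and thermal mass $m_s$. The same $\Delta_i$ determine the Goldstino, axino and graviton rates. We also compute the $\rmO(g)$ term that the tuned scheme already contains, and use it to build a positive NLO scheme.

The calculation builds on work on the jet-quenching parameter $\hat q$. Its $\rmO(g)$ correction in QCD, including the constant $3\pi^2+10-4\ln2$, is due to Caron-Huot~\cite{CH}. Ghiglieri and Kim added the adjoint scalars of $\mathcal N=4$ super Yang--Mills theory~\cite{GK}. The closest precedent concerns the axion. Bouzoud and Ghiglieri observed that its soft LO rate is proportional to $\hat q$, and used the correction of ref.~\cite{CH} to estimate NLO effects, leaving the complete determination open~\cite{BG}. Their estimate is revisited as an NLO computation in ref.~\cite{BGLS}. The idea of importing $\hat q$ into a production rate is thus theirs. We show that for gravitinos, axinos and gravitons this gives the whole $\rmO(g)$ correction. That is not automatic, since these particles couple directly to soft fermions, and the gravitino and graviton also to Bose-enhanced soft scalars. We also extend the scalar loop to the representations and masses of a general theory.

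Section~\ref{sec:def} fixes the notation and recalls the LO rate. In sec.~\ref{sec:comp} we derive eq.~\eqref{main}, construct the positive scheme and treat gravitons. Section~\ref{sec:num} gives the MSSM numbers and discusses the remaining uncertainty, and sec.~\ref{sec:concl} concludes. Appendix~\ref{app} analyses the soft limit of the $2\leftrightarrow2$ integral, which checks the matching and yields the $\rmO(g)$ term of the tuned scheme.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definition of the rate}
\label{sec:def}

We consider a renormalisable $\mathcal N=1$ gauge theory with at most one U(1) factor. The plasma is in the symmetric phase, chemical potentials vanish, and all vacuum mass parameters are much smaller than $gT$. Gauge and Yukawa couplings both count as $\rmO(g)$. Order symbols ignore logarithms of the couplings.

Let $\psi$ and $\chi$ denote the helicity-$3/2$ and Goldstino components of the gravitino. Their helicity-averaged distributions obey~\cite{BSW}
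\begin{equation}
(\partial_t-Hk\,\partial_k)f_\alpha=\Gamma_\alpha(k)\,\big[\nF(k)-f_\alpha\big]\,,\qquad\alpha=\psi,\chi\,,
\label{rateeq}
\end{equation}
at order $\kappa^2$. We write $\nF$ and $\nB$ for the Fermi and Bose distributions. Up to phases, the couplings to a gaugino $\lambda$ of mass $M_i$ and its field strength are~\cite{BBB,RS}
\begin{equation}
\mathcal L\supset\frac{\kappa}{16}\,\bar\psi_\mu[\gamma^\nu,\gamma^\rho]\gamma^\mu\lambda^aF^a_{\nu\rho}
+\frac{\kappa M_i}{8\sqrt6\,m_{3/2}}\,\bar\chi[\gamma^\nu,\gamma^\rho]\lambda^aF^a_{\nu\rho}\,.
\label{lag}
\end{equation}
The field $\psi$ also couples to the supercurrent of the chiral multiplets. The other dimension-five couplings of $\chi$, to $D$-terms and $A$-terms, contain three bath fields and one power of $g$. All of these are covered by sec.~\ref{sec:regions}. The axino couples to the gluon multiplet in the same way as the Goldstino~\cite{Strumia}. Its rate is the $M_3^2$ part of $\Gamma_\chi$ times $3\alpha_s^2m_{3/2}^2/(2\pi^2\kappa^2M_3^2f_a^2)$.

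\paragraph{Thermal masses.}
We set $N_i=N$ for SU($N$) and $N_i=0$ for U(1). The index $T_{s,i}$ includes the multiplicity of $s$ under the other groups. For a superpotential $\frac16y_{jls}\Phi_j\Phi_l\Phi_s$ the Debye and scalar masses are~\cite{CE,RS}
\begin{equation}
\mDi^2=\frac{c_i}{2}g_i^2T^2\,,\qquad c_i\equiv N_i+\sum_sT_{s,i}\,,\qquad
m_s^2=\bigg(\frac12\sum_ig_i^2C_{s,i}+\frac18\sum_{j,l}|y_{jls}|^2\bigg)T^2\,,
\label{masses}
\end{equation}
with $C_{s,i}$ the quadratic Casimir. In the MSSM, $d_i=(1,3,8)$ and $c_i=(11,9,9)$.

\paragraph{The LO rate.}
Ref.~\cite{BGJ} writes the tuned rate as $\Gamma^{\rm fin}+\sum_i\Gamma^t_i(\mu_i)$. The infrared-finite part is
\begin{align}
\Gamma^{\rm fin}=\frac{\kappa^2}{4k\,\nF(k)}\int\!\dd\Omega_{2\to2}\Big\{&
C_{\rm g}\frac{t^2}{s}\big[\nB(p_1)\nB(p_2)-\nF(p_1)\nF(p_2)\big]\big[1-\nF(k_1)\big]\nonumber\\
+\,&C_{\rm Y}\,\nB(p_1)\Big(s\,\nB(p_2)[1-\nF(k_1)]+2|t|\,\nF(p_2)[1+\nB(k_1)]\Big)\Big\}\,.
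\label{finite}
\end{align}
Here $\dd\Omega_{2\to2}$ is the invariant phase space for $p_1p_2\to k_1k$ and $C_{\rm g}=\sum_id_ic_ig_i^2$. In the MSSM $C_{\rm Y}=11g_1^2+21g_2^2+48g_3^2+9|h_t|^2$. The exchange of a gauge boson with energy $q_0$ and momentum $q$ gives
\begin{align}
\Gamma^t_i(\mu)&=\frac{\kappa^2d_ic_ig_i^2}{256\pi^3k^2}
\int_{-\infty}^k\!\!\dd q_0\int_{|q_0|}^{2k-q_0}\!\!\!\dd q\int_{q/2}^\infty\!\!\dd P\int_{-\pi}^{\pi}\!\frac{\dd\varphi}{2\pi}\;
S\,\bigg[\frac{q^4}{(q^2+\mu^2)^2}\frac{(s-u)^2}{2|t|}+\frac{|t|}{2}\bigg]\,,\label{tchan}\\
S&=\frac{\nF(k-q_0)}{\nF(k)}\Big\{\nF(p_1)[1-\nF(k_1)]+\nB(p_1)[1+\nB(k_1)]\Big\}\,,\nonumber
\end{align}
where $p_1=P+q_0/2$, $k_1=P-q_0/2$, and $\varphi$ is the azimuth between $\mathbf p_1$ and $\mathbf k$ about $\mathbf q$.

The tuned scheme sets $\mu_i=\xi\mDi$ with $\xi=e^{1/3}/2$. For this value, the logarithm and the constant in the small-$\mu_i$ expansion reproduce the strict LO rate~\cite{BG}. The latter depends on the Debye masses through
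\begin{equation}
\Gamma_\psi\Big|_{\text{strict LO}}\supset\frac{\kappa^2T}{32\pi}\sum_id_i\,\mDi^2\ln\frac{4k^2}{\mDi^2}\,.
\label{LOlog}
\end{equation}
The subtracted scheme adds $1$ to the argument of this logarithm, a change of relative order $g^2$. At LO, $\Gamma_\chi$ is obtained by weighting the gauge and top terms of $\Gamma_\psi$ with $M_i^2/(3m_{3/2}^2)$ and $A_t^2/(3m_{3/2}^2)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of the $\rmO(g)$ correction}
\label{sec:comp}

We first express the soft contribution as a gauge-invariant correlator. We then show that its one-loop term is the only correction of relative order $g$, and evaluate it. Throughout, $\mathbf k$ points along $z$, $v^\mu=(1,0,0,1)$ and $q^-\equiv v\cdot\Q=q^0-q^z$.

\subsection{Gaugino conversion in a soft field}
\label{sec:conv}

A gaugino of momentum close to $\mathbf k$ can become a gravitino by exchanging a momentum of order $gT$ with the gauge field. At leading power in $gT/k$ both spinors may be evaluated at momentum $kv$. The helicity-$3/2$ wave function is $\epsilon_\pm^\mu u_\pm$, with $\epsilon_\pm$ transverse, and satisfies $\bar\psi_\mu\gamma^\mu=0$. Therefore
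\begin{equation}
\bar\psi_\mu[\gamma^\nu,\gamma^\rho]\gamma^\mu\lambda^aF^a_{\nu\rho}
=8\,\bar\psi^\rho\gamma^\nu\lambda^aF^a_{\nu\rho}\;\longrightarrow\;16\,k\;\epsilon_\pm^{*j}\E^a_j\,,
\qquad \E^a_j\equiv v^\nu F^a_{\nu j}\,,\quad j=1,2\,,
\end{equation}
where we used $\bar u_\pm\gamma^\nu u_\pm=2kv^\nu$. Dividing the amplitude by the state normalisation $2k$ gives the matrix element of the mixing Hamiltonian,
\begin{equation}
H^a_{\rm mix}=\frac\kappa2\,\epsilon_\pm^{*j}\E^a_j\,,
\label{Hmix}
\end{equation}
for the helicity transition $\pm\frac12\to\pm\frac32$.

For the Goldstino the transition is $\mp\frac12\to\pm\frac12$. Up to a phase,
\begin{equation}
\bar u_\pm[\gamma^\nu,\gamma^\rho]u_\mp=4\sqrt2\,k\,\big(v^\nu\epsilon_\pm^{*\rho}-v^\rho\epsilon_\pm^{*\nu}\big)\,,
\end{equation}
so the second term of eq.~\eqref{lag} gives eq.~\eqref{Hmix} times $M_i/(\sqrt3\,m_{3/2})$. Both components thus couple to the same non-abelian operator. The LO rescaling between them holds to all orders in the soft interactions, at leading power.

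Before it converts, the gaugino moves along $x=vt$, and its colour is rotated by the adjoint Wilson line $U$. The conversion amplitude from initial colour $b$ is $-i\int\dd t\,H^a_{\rm mix}(vt)\,U^{ab}(t,-\infty)$. We square it, sum over $b$, average over the two helicities and divide by the total time. Soft bosonic fields are classical at this accuracy, so the inverse process has the same rate. Gain and loss combine into $\nF(1-f)-f(1-\nF)=\nF-f$, as in eq.~\eqref{rateeq}. We obtain
\begin{equation}
\Gamma_\psi\Big|_{\rm soft}=\frac{\kappa^2}{8}\sum_iW_i\,,\qquad
W_i\equiv\int_{-\infty}^\infty\!\dd t\,\big\langle\E^a_j(vt)\,U^{ab}(t,0)\,\E^b_j(0)\big\rangle_i\,.
\label{fact}
\end{equation}

This is the correlator that defines the soft part of $\hat q$~\cite{Benzke,GMT}. To fix the normalisation, take a light-like Wilson loop in a representation $R$, of large length $L$ and transverse width $\mathbf b$. It defines the scattering kernel $g_i^2C_R\,\mathcal C_i(\qp)$ through
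\begin{equation}
\langle\text{loop}\rangle=\exp\bigg[-L\,g_i^2C_R\int\!\frac{\dd^2\qp}{(2\pi)^2}\big(1-e^{i\mathbf q_\perp\cdot\mathbf b}\big)\,\mathcal C_i(\qp)\bigg]\,.
\end{equation}
Displacing one side of the loop by $\mathbf b$ inserts $ig_i\int\dd t\,b^j\E_j$. In the regularised theory the $\rmO(b^2)$ term of the left-hand side is therefore $-Lb^2g_i^2C_RW_i/(4d_i)$. Comparing the two sides,
\begin{equation}
W_i=d_i\int\!\frac{\dd^2\qp}{(2\pi)^2}\,\qp^2\,\mathcal C_i(\qp)\,.
\label{moment}
\end{equation}
At tree level $\mathcal C_i=T\big[1/\qp^2-1/(\qp^2+\mDi^2)\big]$~\cite{AGZ,CH}. With a cutoff $\qp<\Lambda$, eq.~\eqref{fact} becomes $\kappa^2T\sum_id_i\mDi^2\ln(\Lambda^2/\mDi^2)/(32\pi)$, in agreement with eq.~\eqref{LOlog}.

\subsection{Absence of other $\rmO(g)$ corrections}
\label{sec:regions}

The LO rate is of order $\kappa^2g^2T^3$, and we need all terms of order $\kappa^2g^3T^3$. We separate momentum regions as in the NLO photon calculation~\cite{photon}. The gravitino momentum can be supplied by a hard scattering at generic angles, by several hard partons nearly collinear with $\mathbf k$, or by one hard parton together with soft fields.

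\paragraph{Generic angles.}
Hard loops and thermal masses correct this region at relative order $g^2$. Attaching a soft gauge boson to the external legs costs only $g^2T/\mD\sim g$. At leading power, however, such attachments are Wilson lines that leave the hard momenta unchanged. Colours are summed and soft quanta are not observed, so the lines in the amplitude cancel those in its conjugate, $U^\dagger U=1$. The remainder carries at least one more power of $q/T\sim g$. Soft scalars and fermions have no eikonal coupling, and are suppressed by at least that power from the start.

\paragraph{Collinear partons.}
Consider $1\leftrightarrow2$ processes with relative transverse momentum $gT\lesssim p_\perp\ll T$. The gravitino coupling has mass dimension $-1$. Boost invariance along $z$ and dimensional analysis then make the vertex equal to $\kappa p_\perp^2$ times a function of the momentum fraction. The energy mismatch is $\delta E\sim p_\perp^2/T$. Because the gravitino is neutral, soft scattering acts only by changing $p_\perp$, which it does at the rate $\nu\sim\hat q/p_\perp^2\lesssim\delta E$, with $\hat q\sim g^4T^3$. Hence
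\begin{equation}
\Gamma\Big|_{\rm coll}\sim\frac1{T^2}\int\!\dd^2p_\perp\;\kappa^2p_\perp^4\,\frac{\nu}{\delta E^2}
\sim\kappa^2\hat q\int\frac{\dd^2p_\perp}{p_\perp^2}=\rmO(\kappa^2g^4T^3)\,.
\label{coll}
\end{equation}
This covers multiple scattering at $p_\perp\sim gT$. It also covers the semi-collinear region $p_\perp^2\sim gT^2$, where $\delta E\sim\mD$ and plasmons can be absorbed, since the generalisation $\hat q(\delta E)$ of ref.~\cite{photon} is still of order $g^4T^3$ there. For photons these two regions enter at LO and NLO respectively. Here the extra power of $p_\perp$ in the vertex moves both beyond NLO. The endpoint at which one parton becomes soft belongs to the next case.

\paragraph{One hard parton and soft fields.}
Expanding in $1/k$, the mixing Hamiltonian is a sum of terms $\kappa\,k^{2-n}O$, where $O$ is a gauge-covariant soft operator of mass dimension $n$. Assign weight $+1$ to $k$ under boosts along $z$. The Hamiltonian shifts the minus component of the momentum and has weight $-1$. The tree-level coefficients are boost covariant, so $O$ has weight $w=n-3$.

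Every scalar, fermion or field strength has $n+w\geq1$, and every covariant derivative has $n+w\geq0$. It follows that $n\geq2$. For $n=2$ the only candidates are $\E_j$ and $v\cdot D\phi$. The second carries no angular momentum about $z$, so it cannot turn a bath particle into a helicity-$3/2$ state. It is also absent for the Goldstino, whose only dimension-five coupling to two bath fields is that of eq.~\eqref{lag}. Thus eq.~\eqref{Hmix} is the only leading operator.

In units of $T$, a soft boson field has size $g^{1/2}$, a soft fermion field $\Psi$ has size $g^{3/2}$, and a derivative has size $g$. Each field beyond the first comes with a coupling. The operators are therefore ordered as follows:
\begin{equation}
\E_j\sim g^{3/2}\,;\qquad D\Psi,\;DD\phi,\;DF\sim g^{5/2}\,;\qquad\text{all others}\lesssim g^3\,.
\label{sizes}
\end{equation}
A hard thermal loop can replace two powers of soft momentum by $g^2T^2$, which leaves these sizes unchanged. A contribution to $\Gamma/(\kappa^2T^3)$ is the product of two operators and the correlation time $1/g$. Each cubic soft vertex or Wilson-line attachment costs a further $g^{1/2}$.

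The product $\E\times\E$ is then of order $g^2$ at tree level and $g^3$ at one loop. The product of two subleading operators is $\rmO(g^4)$, which disposes of soft gaugino, quark and squark exchange. An operator of size $g^3$ contains two fields and needs an additional vertex to interfere with $\E$, giving $\rmO(g^4)$ again. Of the operators of size $g^{5/2}$, only $DF$ interferes with $\E$ at tree level. This term is nominally $\rmO(g^3)$.

The propagation of the hard parton is corrected in the same way. Relative to the soft frequency $gT$, the recoil and asymptotic-mass term $(\qp^2+m_\infty^2)/(2k)$ is $\rmO(g)$. The terms linear in a soft field, namely $gA_\perp\partial_\perp/k$, $gF_{12}/k$, $gD_\perp\phi/k$ and $g\Psi/\sqrt k$, are $\rmO(g^{3/2})$. They need one more vertex, and so contribute at relative order $g^2$, as do terms with more fields.

Apart from the one-loop term of $W_i$, all surviving candidates are therefore first-order corrections to the exchange of one soft gauge boson. These vanish by symmetry. The exchange has the form
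\begin{equation}
\int\!\frac{\dd^4\Q}{(2\pi)^4}\;2\pi\,\delta\Big(q^-+\frac{\qp^2+m_\infty^2}{2k}\Big)
\Big[\frac{T}{q^0}+\frac12-\nF(k)+\dots\Big]\,
\mathrm{Disc}\big[R_0(\Q)+R_1(\Q)+\dots\big]\,.
\label{parity}
\end{equation}
The first bracket is the expansion of $1+\nB(q^0)-\nF(k-q^0)$, and Disc is the discontinuity across the real $q^0$ axis. The function $R_0$ is the HTL propagator contracted with two leading vertices, and obeys $R_0(-\Q)=R_0(\Q)$. The function $R_1$ collects the terms with one more power of $\Q/k$ or $\Q/T$, from either the vertices or the hard loops. These are angular averages of homogeneous rational functions of $\Q$ multiplying HTL propagators, so $R_1(-\Q)=-R_1(\Q)$.

Since $\Q\to-\Q$ exchanges the two sides of the cut, $\mathrm{Disc}\,R_0$ is odd and $\mathrm{Disc}\,R_1$ is even. The three first-order terms of eq.~\eqref{parity} are proportional to
\begin{equation}
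\delta(q^-)\,\mathrm{Disc}\,R_0\,,\qquad
\delta(q^-)\,\frac{\mathrm{Disc}\,R_1}{q^0}\,,\qquad
(\qp^2+m_\infty^2)\,\delta'(q^-)\,\frac{\mathrm{Disc}\,R_0}{q^0}\,.
\end{equation}
Each is odd and integrates to zero.

Finally, the non-perturbative magnetic scale $q\sim g^2T$ contributes $Tq^2\sim g^4T^3$ to $W_i$~\cite{CH,Laine}. The entire correction of order $\kappa^2g^3T^3$ is therefore the one-loop term of eq.~\eqref{fact}.

\subsection{The soft correlator at one loop}
\label{sec:loop}

The soft kernel can be computed in the dimensionally reduced Euclidean theory~\cite{CH}. Its fields are the spatial gauge fields, the electrostatic fields $A_0$ of mass $\mDi$, and the scalars. At one loop the scalars enter only through the gauge-boson self-energies. Different gauge groups do not mix, because the non-abelian generators are traceless. We can thus write
\begin{equation}
\delta\mathcal C_i=g_i^2T^2\Big[N_i\,K_{\rm g}+\sum_sT_{s,i}\,K_s\Big]\,.
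\label{dC}
\end{equation}
In this subsection we abbreviate $\qp$ by $q$ and drop the index $i$.

The gauge part is eq.~(20) of ref.~\cite{CH},
\begin{align}
K_{\rm g}={}&\frac{7}{32q^3}
-\frac{\mD+2\frac{q^2-\mD^2}{q}\arctan\frac{q}{\mD}}{4\pi(q^2+\mD^2)^2}
+\frac{\mD-\frac{q^2+4\mD^2}{2q}\arctan\frac{q}{2\mD}}{8\pi q^4}
-\frac{\arctan\frac q{\mD}}{2\pi q(q^2+\mD^2)}\nonumber\\
&+\frac{\arctan\frac{q}{2\mD}}{2\pi q^3}
+\frac{\mD}{4\pi(q^2+\mD^2)}\bigg[\frac3{q^2+4\mD^2}-\frac2{q^2+\mD^2}-\frac1{q^2}\bigg]\,.
\label{Kg}
\end{align}
It depends on the matter content only through $\mD$. For $\Lambda\gg\mD$ its moment is~\cite{CH,GK}
\begin{equation}
\int_0^\Lambda\!\dd q\,q^3K_{\rm g}=-\frac\Lambda{16}+\frac{a\,\mD}{16\pi}\,,\qquad
a\equiv3\pi^2+10-4\ln2\simeq36.836\,.
\label{Mg}
\end{equation}

A scalar multiplet couples through $|D_j\phi|^2+g^2T\,\phi^\dagger A_0^2\,\phi$, with three-dimensional gauge coupling $g^2T$. With $\int_p\equiv\int\dd^3p/(2\pi)^3$ and $q_z=0$, the integrals we need are, in dimensional regularisation,
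\begin{align}
I&=\int_p\frac1{p^2+m_s^2}=-\frac{m_s}{4\pi}\,,\qquad
B=\int_p\frac1{(p^2+m_s^2)((\mathbf p+\mathbf q)^2+m_s^2)}=\frac{\arctan\frac q{2m_s}}{4\pi q}\,,\nonumber\\
B_{zz}&=\int_p\frac{p_z^2}{(p^2+m_s^2)((\mathbf p+\mathbf q)^2+m_s^2)}=\frac{2I-(q^2+4m_s^2)B}{8}\,.
\end{align}
The seagull graph gives $\Pi_{00}=2g^2T\,T_sI$. The seagull and bubble graphs together give $\Pi_{zz}=2g^2T\,T_s(I-2B_{zz})$. As checks, $\Pi_{zz}$ vanishes at $q=0$, and for $m_s=0$ it equals $g^2T\,T_s\,q/16$, the scalar term found in appendix~A of ref.~\cite{BGJ}. Inserting the self-energies into the two propagators of the tree-level kernel gives $\delta\mathcal C=T\big[\Pi_{00}/(q^2+\mD^2)^2-\Pi_{zz}/q^4\big]$, that is
\begin{equation}
K_s=-\frac{m_s}{2\pi(q^2+\mD^2)^2}+\frac{1}{4\pi q^4}\bigg[m_s-\frac{q^2+4m_s^2}{2q}\arctan\frac{q}{2m_s}\bigg]\,.
\label{Ks}
\end{equation}

The moment of the first term is $-\frac{m_s}{2\pi}\big[\ln(\Lambda/\mD)-\frac12\big]$. In the second we set $y=q/(2m_s)$ and use
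\begin{equation}
\int_0^Y\!\dd y\,\bigg[\frac1y-\Big(1+\frac1{y^2}\Big)\arctan y\bigg]
=\Big(\frac1Y-Y\Big)\arctan Y+\ln(1+Y^2)-1\;\longrightarrow\;-\frac{\pi Y}2+2\ln Y
\end{equation}
at large $Y$. This gives $-\Lambda/16+\frac{m_s}{2\pi}\ln[\Lambda/(2m_s)]$. The logarithms of $\Lambda$ cancel in the sum,
\begin{equation}
\int_0^\Lambda\!\dd q\,q^3K_s=-\frac\Lambda{16}+\frac{m_s}{4\pi}\bigg(1+\ln\frac{\mD^2}{4m_s^2}\bigg)\,.
\label{Ms}
\end{equation}
For $\sum_sT_s=3N$ and $\mD^2=2m_s^2$, eqs.~\eqref{Ks} and \eqref{Ms} reduce to the $\mathcal N=4$ results in eqs.~(3.6) and (4.2) of ref.~\cite{GK}.

Combining eqs.~\eqref{fact}, \eqref{moment}, \eqref{dC}, \eqref{Mg} and \eqref{Ms}, we find
\begin{equation}
\delta\Gamma_\psi\Big|_{\rm soft}=\frac{\kappa^2T^3}{32\pi}\sum_id_ig_i^2\bigg[\Delta_i-\frac{c_i\Lambda}{8T}\bigg]\,,
\label{softresult}
\end{equation}
with $\Delta_i$ as in eq.~\eqref{main}. There is no logarithmic divergence, and so no scheme-dependent constant accompanying one.\footnote{%
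A logarithm would come from a $1/q^4$ tail proportional to a tadpole integral. Its coefficient vanishes in any dimension. For scalars it cancels between the seagull terms of $\Pi_{00}$ and $\Pi_{zz}$. For the gauge part, the two self-energies and the vertex graph in eqs.~(11) and (13) of ref.~\cite{CH} contribute with weights $-1$, $-1$ and $+2$. Dimensional regularisation and the cutoff thus give the same finite part.}
The linear term must cancel against the $2\leftrightarrow2$ rate restricted to $\qp>\Lambda$. We verify this in appendix~\ref{app}, directly from eq.~\eqref{tchan}. This completes the derivation of eq.~\eqref{main}.

The correction is independent of $k$ and has no $g^3\ln g$ term. For the Goldstino, sec.~\ref{sec:conv} shows that the $i$th term is multiplied by $M_i^2/(3m_{3/2}^2)$. Yukawa couplings enter only through $m_s$. In particular, the $A_t^2$ part of $\Gamma_\chi$ has no $\rmO(g)$ correction, while the $M_i^2$ parts now depend on $h_t$.

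\subsection{A positive NLO scheme}
\label{sec:positive}

The strict and subtracted rates become NLO-accurate on adding the correction in eq.~\eqref{main}. The tuned rate already has an $\rmO(g)$ term~\cite{BG}, which must not be counted twice. In appendix~\ref{app} we show that
\begin{equation}
\Gamma^{\rm fin}+\sum_i\Gamma_i^t(\mu_i)=\Gamma_\psi\Big|_{\text{strict LO}}
+\frac{\kappa^2T^3}{32\pi}\sum_id_ig_i^2c_i\bigg[\ln\frac{\xi\mDi}{\mu_i}+\frac{3(8+\pi^2)}{64\pi}\frac{\mu_i}{T}+\rmO\Big(\frac{\mu_i^2}{T^2}\Big)\bigg]\,.
\label{muexp}
\end{equation}
In place of $\Delta_i$, the tuned scheme therefore contains
\begin{equation}
\Delta_i^{\rm tuned}=\frac{3\xi(8+\pi^2)}{64\pi}\,\frac{c_i\,\mDi}{T}
\;\overset{\rm MSSM}{=}\;\big(4.800\,g_1,\;3.552\,g_2,\;3.552\,g_3\big)\,.
\label{Dtuned}
\end{equation}
The gauge loops alone contribute $6.218\,g_2$ to $\Delta_2$ and $9.327\,g_3$ to $\Delta_3$, well above these values. For U(1) the error has the opposite sign. The function $m[1+\ln(\mD^2/4m^2)]$ has its maximum $\mD/\sqrt e$ at $m=\mD/(2\sqrt e)$, so $\Delta_1<0.52\,\Delta_1^{\rm tuned}$ for any scalar masses.

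One way to correct the tuned rate is to add the term in eq.~\eqref{main} with $\Delta_i\to\Delta_i-\Delta_i^{\rm tuned}$. This does not guarantee positivity. We can instead absorb the difference into the regulator, as was done for QCD kinetic theory in ref.~\cite{Fu}. We define the \emph{retuned} scheme by eqs.~\eqref{finite} and \eqref{tchan} with
\begin{equation}
\mu_i=\xi\,\mDi\,e^{-\eta_i}\,,\qquad\eta_i\equiv\frac{\Delta_i-\Delta_i^{\rm tuned}}{c_i}\,.
\label{retuned}
\end{equation}
Since $\eta_i=\rmO(g)$, the bracket in eq.~\eqref{muexp} times $c_i$ equals $c_i\eta_i+\Delta_i^{\rm tuned}+\rmO(g^2)=\Delta_i+\rmO(g^2)$. The scheme is thus correct at NLO. It is gauge independent because the matrix elements and $\eta_i$ are. It is positive for every $k$ and every coupling, because $\nB>\nF$ makes all the integrands in eqs.~\eqref{finite} and \eqref{tchan} non-negative. This holds for each gauge group separately, and hence also for Goldstinos and axinos.

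No new integration is needed to use it. The contribution of group $i$ is $g_i^2$ times a function that depends on the couplings only through $\mu_i$, so
\begin{equation}
\Gamma_{\psi,i}^{\rm retuned}(k)=e^{2\eta_i}\;\Gamma_{\psi,i}^{\text{tuned LO}}\big(k;\,g_ie^{-\eta_i}\big)\,.
\label{rescale}
\end{equation}

\subsection{Relation to the gravitational-wave rate}

A graviton couples through $\frac\kappa2h_{\mu\nu}T^{\mu\nu}$, with polarisation tensor $\epsilon^\mu_\pm\epsilon^\nu_\pm$. In $T^{\mu\nu}\supset-F^{a\,\mu\alpha}F^{a\,\nu}{}_\alpha$, let one factor annihilate a hard gauge boson of momentum $kv$ and helicity $\pm1$, and let the other be soft. Contracted with $\epsilon^*_{\pm\mu}$, the hard factor gives $kv^\alpha$ up to a phase. There are two such assignments, so the amplitude is $\kappa k\,\epsilon_\pm^{*j}\E_j^a$. Dividing by $2k$ reproduces eq.~\eqref{Hmix}.

The arguments of sec.~\ref{sec:regions} carry over, with $-\nF\to\nB$ in eq.~\eqref{parity}. Defining $\Gamma_G$ as in eq.~\eqref{rateeq} with $\nB$ in place of $\nF$, the $\rmO(g)$ corrections satisfy
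\begin{equation}
\delta\Gamma_G(k)=\delta\Gamma_\psi(k)\,.
\end{equation}
The LO rates~\cite{GJLZ,RST,BGJ} coincide only for $k\gg T$, whereas this equality holds for all $k\gtrsim T$. It agrees with the expectation of ref.~\cite{CHsusy} that eikonal corrections preserve supersymmetry.

The graviton derivation does not require supersymmetry, provided the appropriate thermal masses are used. In the Standard Model, with Higgs thermal mass $m_H$, the correction to the strict LO rate of ref.~\cite{GJLZ} is
\begin{equation}
\delta\Gamma_G^{\rm SM}=\frac{\kappa^2T^2}{256\pi^2}\bigg\{a\,\big(6g_2^2m_{\mathrm D2}+24g_3^2m_{\mathrm D3}\big)
+2m_H\sum_{i=1,2}d_ig_i^2\Big(1+\ln\frac{\mDi^2}{4m_H^2}\Big)\bigg\}\,,
\end{equation}
where now $\mDi^2=\big(\frac{11}6g_1^2,\frac{11}6g_2^2,2g_3^2\big)T^2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical results}
\label{sec:num}

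The abundance is controlled by the integrated rates $\gamma_\alpha=2\int\frac{\dd^3k}{(2\pi)^3}\nF(k)\,\Gamma_\alpha(k)$. Equation~\eqref{main} was derived for hard $k$, so we must check that small momenta add no $\rmO(g)$ term. For $k\ll T$ the LO rate grows at most logarithmically. The enhanced term is emission from a hard parton at a small angle $\theta$. There the squared vertex is $\kappa^2T^3k\theta^4$, while $\delta E\sim k\theta^2$ and $\nu\sim\hat q/(T\theta)^2$. The estimate~\eqref{coll} becomes
\begin{equation}
\Gamma\Big|_{\rm coll}\sim\frac Tk\int\!\dd\theta^2\;\kappa^2T^3k\theta^4\,\frac{\nu}{\delta E^2}\sim\frac{\kappa^2\hat q\,T^2}{k^2}\,,
\end{equation}
and multiple scattering only reduces it. This is integrable with the measure $k^2\nF\,\dd k$, so it remains of relative order $g^2$. Processes in which all particles are soft have $\Gamma\sim\kappa^2T(gT)^2$ and occupy a fraction $g^3$ of the phase space.

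We may therefore integrate eq.~\eqref{main} over all $k$. In the parametrisation of refs.~\cite{RS,BGJ}, the gauge part of the gravitino rate and the axino rate are
\begin{equation}
\gamma_{\tilde G}\Big|_{\rm gauge}=\frac{\kappa^2T^6}{(4\pi)^3}\sum_i\bigg(1+\frac{M_i^2}{3m_{3/2}^2}\bigg)d_iF_i\,,\qquad
\gamma_{\tilde a}=\frac{g_3^4T^6}{256\pi^7f_a^2}\,F_3\,.
\end{equation}
Using $2\int\frac{\dd^3k}{(2\pi)^3}\nF=3\zeta(3)T^3/(2\pi^2)$, we obtain
\begin{equation}
F_i^{\text{strict NLO}}=3\zeta(3)\,g_i^2\Big[c_i\ln\frac{k_i}{g_i}+\Delta_i\Big]\,,\qquad
F_i^{\rm retuned}=e^{2\eta_i}F_i^{\text{tuned LO}}\big(g_ie^{-\eta_i}\big)\,,
\label{FNLO}
\end{equation}
where $k_i=(1.266,1.312,1.271)$ are the LO constants of the MSSM~\cite{PS,BGJ}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|ccc|l}
$s$&copies&$T_{s,1}$&$T_{s,2}$&$T_{s,3}$&$m_s^2/T^2$\\\hline
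$\tilde q_L$&3&$1/6$&$3/2$&$1$&$\frac23g_3^2+\frac38g_2^2+\frac1{72}g_1^2\;\;[+\frac14|h_t|^2]$\\
$\tilde u_R$&3&$4/3$&$0$&$1/2$&$\frac23g_3^2+\frac29g_1^2\;\;[+\frac12|h_t|^2]$\\
$\tilde d_R$&3&$1/3$&$0$&$1/2$&$\frac23g_3^2+\frac1{18}g_1^2$\\
$\tilde\ell_L$, $H_d$&4&$1/2$&$1/2$&$0$&$\frac38g_2^2+\frac18g_1^2$\\
$\tilde e_R$&3&$1$&$0$&$0$&$\frac12g_1^2$\\
$H_u$&1&$1/2$&$1/2$&$0$&$\frac38g_2^2+\frac18g_1^2+\frac34|h_t|^2$\\\hline
\end{tabular}
\caption{\small Indices and thermal masses of the MSSM scalars, from eq.~\eqref{masses}. Terms in square brackets apply to the third generation only.}
\label{tab:scalars}
\end{table}

Table~\ref{tab:scalars} lists the scalars that enter $\Delta_i$. If only $g_3$ is kept, all squarks have $m_s^2=\frac23g_3^2T^2$, and
\begin{equation}
\Delta_3=\bigg[\frac{9a}{8\sqrt2\,\pi}+\frac{\sqrt6}{\pi}\Big(1+\ln\frac{27}{16}\Big)\bigg]g_3=(9.327+1.188)\,g_3=10.515\,g_3\,.
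\label{D3}
\end{equation}
This is about three times the tuned value in eq.~\eqref{Dtuned}. The corresponding $F_3^{\text{strict NLO}}$ is positive for all $g_3$, since the bracket in eq.~\eqref{FNLO} has its minimum, $12.6$, at $g_3=0.856$.

For the full MSSM we use the inputs of ref.~\cite{BGJ}, namely $|h_t|=0.7$ and
\begin{equation}
\frac1{g_i^2(T)}=\frac{(10,6,6)_i}{\pi}-\frac{(11,1,-3)_i}{8\pi^2}\ln\frac{\pi T}{2\times10^{16}~\text{GeV}}\,.
\end{equation}
The resulting $\Delta_i$ and $\eta_i$ are in table~\ref{tab:delta}. At these temperatures eq.~\eqref{D3} reproduces $\Delta_3$ to about $1\%$. Weighting the groups by $d_ig_i^2$, the tuned scheme contains $35\%$ to $39\%$ of the true $\rmO(g)$ term.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc|ccc|ccc}
$T$/GeV&$g_1$&$g_2$&$g_3$&$\Delta_1$&$\Delta_2$&$\Delta_3$&$\eta_1$&$\eta_2$&$\eta_3$\\\hline
$10^4$&0.379&0.666&1.068&0.02&4.70&11.19&$-0.164$&0.260&0.821\\
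$10^{10}$&0.445&0.694&0.845&0.66&5.10&8.82&$-0.135$&0.293&0.647\\
$10^{16}$&0.566&0.725&0.720&1.23&5.41&7.49&$-0.135$&0.316&0.548\\\hline
\end{tabular}
\caption{\small The NLO coefficients of eq.~\eqref{main} and the exponents of eq.~\eqref{retuned} in the MSSM.}
\label{tab:delta}
\end{table}

\begin{table}[t]
\centering\small
\begin{tabular}{ll|ccc|ccc}
&&\multicolumn{3}{c|}{$(4\pi)^3\gamma_\psi/(\kappa^2T^6)$}&\multicolumn{3}{c}{$F_3$}\\
&$T$/GeV&$10^4$&$10^{10}$&$10^{16}$&$10^4$&$10^{10}$&$10^{16}$\\\hline
LO&strict&92&118&122&6.4&9.5&9.6\\
&subtracted&135&139&136&11.4&11.6&10.8\\
&tuned&259&212&191&25.4&18.9&15.5\\
&largest/smallest&2.80&1.79&1.57&3.93&2.00&1.62\\\hline
NLO&strict&483&327&266&52.4&32.1&23.6\\
&subtracted&525&347&280&57.4&34.3&24.8\\
&tuned (additive)&512&344&279&55.7&33.9&24.7\\
&retuned&424&304&254&45.2&29.3&22.1\\
&largest/smallest&1.24&1.14&1.10&1.27&1.17&1.12\\\hline
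\end{tabular}
\caption{\small The integrated helicity-$3/2$ rate, and the function $F_3$ that gives the axino rate and the $M_3^2$ part of the Goldstino rate. The left columns include the top contribution $4.60$ of ref.~\cite{BGJ}.}
\label{tab:rates}
\end{table}

Table~\ref{tab:rates} compares the schemes. Its entries follow by arithmetic from the formulae above and the LO fits in table~1 of ref.~\cite{BGJ}, and inherit the percent-level accuracy of those fits. The three schemes of ref.~\cite{BGJ} agree within $10\%$ once each is completed to NLO. With the retuned scheme included, the spread in $\gamma_\psi$ is $10\%$ to $24\%$.

Every NLO entry lies above the whole LO band. The lowest, the retuned one, exceeds the tuned LO value by a factor of $1.33$ to $1.64$ for $\gamma_\psi$, and $1.43$ to $1.78$ for $F_3$. The freeze-in yield is approximately proportional to $T_{\rm RH}$ times these dimensionless rates. Taken at face value, the NLO rates therefore lower the bounds on the reheating temperature by similar factors.

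The NLO spread should not be read as an error bar, just as the LO spread did not contain the NLO result. At MSSM couplings the correction is larger than the strict LO rate, and all four schemes use the same $\Delta_i$, obtained for $\mD\ll T$. Such truncation effects are known to be sizeable for $\hat q$~\cite{CH}. In QCD at larger couplings, lattice data also favour a $\hat q$ below its NLO value~\cite{MS}.

The following estimate of one $\rmO(g^2)$ effect is only indicative. At large momentum, eq.~\eqref{Kg} behaves as $-1/(16\qp^3)+7\mD^2/(8\qp^5)$. A fraction of roughly $1.2\,\mD/\Lambda$ of the finite term in eq.~\eqref{Mg} thus comes from $\qp>\Lambda$. For gluons and $\Lambda=2k\approx6T$ this is $30\%$ to $45\%$. Removing that fraction of the correction would lower the subtracted NLO entries for $\gamma_\psi$ to about $350$, $270$ and $240$. These values lie below the NLO band, though still above the LO one.

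%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have determined the thermal production rates of hard gravitinos, Goldstinos, axinos and gravitons through relative order $g$. The correction, eq.~\eqref{main}, is momentum independent and is the same for all four up to their couplings. It comes entirely from the light-like correlator~\eqref{fact}. Collinear emission, soft fermion and scalar exchange, recoil and the magnetic scale first contribute at relative order $g^2$.

This removes the $\rmO(g)$ ambiguity between the schemes of ref.~\cite{BGJ}. In the MSSM the tuned scheme departs from the strict one in the right direction, but contains only a little over a third of the correction. For applications we suggest the retuned scheme, which is correct at NLO and positive. It follows from the existing LO rates by the rescaling~\eqref{rescale}.

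Two limitations remain. For $k\lesssim\mD$ the retuned spectrum is an extrapolation, although this does not affect the integrated gravitino and axino rates at NLO. The size of the correction also means that we have not shown the series to converge at physical couplings. The next order requires hard loops, collinear emission and non-perturbative magnetic input. Its soft part could be obtained by measuring eq.~\eqref{fact} in the three-dimensional theory with squarks, using the lattice methods of ref.~\cite{MS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Soft bosons in the $2\leftrightarrow2$ integral}
\label{app}

We expand the integrand of eq.~\eqref{tchan} at $\mu=0$ for $q\ll k,T$, one order beyond its logarithmic singularity. Let $x=q_0/q$, which ranges over $(-1,1)$ when $q<k$, and let $\bar k=k-q_0/2$. Then $|t|=q^2(1-x^2)$. Since $s-u$ is the product of the summed four-momenta on the two sides of the exchange,
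\begin{equation}
s-u=4(1-x^2)\Big[\bar kP-\sqrt{\bar k^2-q^2/4}\,\sqrt{P^2-q^2/4}\,\cos\varphi\Big]\,.
\end{equation}
Averaging over $\varphi$ gives
\begin{equation}
\int\frac{\dd\varphi}{2\pi}\,\frac{(s-u)^2}{2|t|}=\frac{k^2(1-x^2)(12P^2-q^2)}{q^2}\,\Big[1-\frac{xq}{k}+\rmO\Big(\frac{q^2}{k^2}\Big)\Big]\,.
\end{equation}
The first-order term is odd in $x$ and drops out below. The same is true of the first-order terms of $S$. The $|t|/2$ term of eq.~\eqref{tchan} is of higher order.

The region $P\sim T$ contributes $12\int_0^\infty\dd P\,P^2[\nF(1-\nF)+\nB(1+\nB)]=6\pi^2T^3$. The next term comes from bosons with $P\sim q$, for which $S\simeq T^2/(P^2-x^2q^2/4)$. Subtracting what has already been counted, it equals
\begin{equation}
T^2\int_{q/2}^\infty\!\dd P\,\bigg[\frac{12P^2-q^2}{P^2-x^2q^2/4}-12\bigg]-12\,T^2\,\frac q2=T^2q\,h(x)\,,
\end{equation}
where
\begin{equation}
h(x)=\frac{3x^2-1}{x}\,\ell(x)-6\,,\qquad\ell(x)=\ln\frac{1+x}{1-x}\,.
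\end{equation}
Up to terms odd in $x$, we have therefore found
\begin{equation}
\frac{\dd^2\Gamma_i^t}{\dd q\,\dd x}=\frac{\kappa^2d_ic_ig_i^2T^2}{256\pi^3}\,(1-x^2)\bigg[\frac{6\pi^2T}{q}+h(x)+\rmO\Big(\frac qT\Big)\bigg]\,.
\label{diff}
\end{equation}

\paragraph{Cancellation of the cutoff.}
In this limit $\qp=q\sqrt{1-x^2}$. Restricting to $\qp>\Lambda$ removes from the $h$ term an amount proportional to $\Lambda\int_{-1}^1\dd x\,\sqrt{1-x^2}\,h$. We use
\begin{equation}
\int_{-1}^1\!\dd x\,3x\sqrt{1-x^2}\;\ell=\pi\,,\qquad
\int_{-1}^1\!\dd x\,\frac{\sqrt{1-x^2}}{x}\,\ell=\pi^2-2\pi\,,
\end{equation}
to obtain $\int_{-1}^1\dd x\,\sqrt{1-x^2}\,h=\pi-(\pi^2-2\pi)-3\pi=-\pi^2$. The hard region thus contains the term
\begin{equation}
+\,\frac{\kappa^2T^2\Lambda}{256\pi}\sum_id_ic_ig_i^2\,,
\end{equation}
which cancels the linear term of eq.~\eqref{softresult}. This term comes from the supergravity matrix elements, while its counterpart comes from three-dimensional loop graphs. Their cancellation is an independent check of eq.~\eqref{fact} at one loop, for both the gauge and the scalar parts.

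\paragraph{Expansion of the tuned rate.}
At fixed $q$ we need instead
\begin{equation}
\int_{-1}^1\!\dd x\,(1-x^2)\,h=\int_{-1}^1\!\dd x\,\Big(4x-3x^3-\frac1x\Big)\ell-8=-\frac{8+\pi^2}{2}\,,
\end{equation}
where the integrals of $x\ell$, $x^3\ell$ and $\ell/x$ are $2$, $4/3$ and $\pi^2/2$. Equation~\eqref{diff} becomes
\begin{equation}
\frac{\dd\Gamma_i^t}{\dd q}=\frac{\kappa^2T^3d_ic_ig_i^2}{32\pi}\bigg[\frac1q-\frac{8+\pi^2}{16\pi^2T}+\rmO\Big(\frac q{T^2}\Big)\bigg]\,.
\end{equation}
The constant term agrees with the one quoted in appendix~A of ref.~\cite{BGJ}.

We now restore the factor $q^4/(q^2+\mu^2)^2$ and integrate over $q$. The $1/q$ term gives $-\ln\mu$ plus a constant. The $\mu$ dependence of the second term follows from
\begin{equation}
\int_0^\infty\!\dd q\,\bigg[\frac{q^4}{(q^2+\mu^2)^2}-1\bigg]=-\frac{3\pi\mu}{4}\,.
\end{equation}
The remaining terms depend on $\mu$ only at $\rmO(\mu^2)$. Hence
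\begin{equation}
\Gamma_i^t(\mu)=\frac{\kappa^2T^3d_ic_ig_i^2}{32\pi}\bigg[\ln\frac T\mu+r(k/T)+\frac{3(8+\pi^2)}{64\pi}\frac{\mu}{T}+\rmO\Big(\frac{\mu^2}{T^2}\Big)\bigg]\,,
\end{equation}
with $r$ independent of $\mu$. By the definition of $\xi$, the first two terms at $\mu=\xi\mDi$, summed over $i$ and added to $\Gamma^{\rm fin}$, give the strict LO rate. This proves eq.~\eqref{muexp}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
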